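\documentclass[11pt, oneside, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{On the largest independent sets in the Kneser graphs on flags of a finite set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma(n,T)$ be the opposition graph on the flags of type $T$ of an $n$-element set. We determine its independence number for all $n$ and all $T$ with $|T|=2$, and classify the largest independent sets in all non-trivial cases. This solves a problem of Metsch and proves a conjecture of Heering. For types of any fixed size we determine the independence ratio asymptotically. For well separated types we also prove an exact Erd\H{o}s-Ko-Rado theorem in an asymptotically optimal range.
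\end{abstract}

\noindent\textbf{Keywords:} Erd\H{o}s-Ko-Rado problem, flags, Kneser graph, independence number, shifting\\
\textbf{MSC (2020):} 05D05, 05C69, 05C35

\section{Introduction}

Let $[n]=\{1,\ldots,n\}$ and $\emptyset\neq T\subseteq[n-1]$. A \emph{flag of type $T$} is a chain $(X_t)_{t\in T}$ of subsets of $[n]$ with $|X_t|=t$. Flags $(X_t)$ and $(X'_t)$ are \emph{opposite} if for all $t,u\in T$ we have $X_t\cap X'_u=\emptyset$ or $X_t\cup X'_u=[n]$. Opposition defines a graph $\Gamma(n,T)$, the \emph{Kneser graph on flags of type $T$}. The Erd\H{o}s-Ko-Rado problem for flags asks for its largest independent sets. The case $|T|=1$ is the classical theorem \cite{EKR}.

For flags of finite projective spaces this problem has a substantial literature, see for instance \cite{BB,DMM,HLM,H4q,H2n}. In particular, Heering \cite{H4q} showed for large $q$ that the largest independent sets of chambers of $\mathrm{PG}(4,q)$ are defined by conditions on only two members of the chamber, the line and the plane.

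Less is known for flags of sets, even with two members. Metsch \cite{Metsch} introduced the graphs $\Gamma(n,T)$ and asked for the independence number $\alpha(\Gamma(n,T))$ for all $T=\{a,b\}$ with $a<b$. He observed that the cases $a+b=n$, $b\le n/2$ and $a\ge n/2$ are elementary or reduce to \cite{EKR}. Up to complementation, what remains is
\[
b=n-c,\qquad 1\le a<c<n/2 .
\]
Here he constructed a sequence of examples, and reported that neither the Hoffman bound nor semidefinite programming was tight in the cases he tried. He settled the range $n\le 3c-a$ with the cycle method, and the case $(a,c)=(1,2)$ by induction. Heering \cite{Hsets} settled $(a,c)=(1,3)$ and conjectured the answer for $a=1$ and large $n$. Both inductions start from computer calculations. Our main result solves the problem for all parameters.

\begin{theorem}\label{T:main}
Let $1\le a<c<n/2$, and put
\[
n_0:=c+1+\frac{c(c-1)}{a},\qquad \nu:=\min\{n,\lfloor n_0\rfloor\}.
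\]
The independence number of $\Gamma(n,\{a,n-c\})$ is
\[
\binom{\nu-1}{c-1}\binom{\nu-c}{a}+\binom{a+c-1}{a-1}\left(\binom{n}{a+c}-\binom{\nu}{a+c}\right).
\]
In the terminology of Example \ref{E:main}, the largest independent sets are exactly the stars if $n<n_0$, the cones if $n>n_0$, and the stars and the cones if $n=n_0$.
\end{theorem}

Thus the best of Metsch's examples is always optimal. For $a=1$ and $n>c^2$ the formula becomes $\binom{n}{c+1}+\frac1c\binom{c^2}{c+1}$, which is the conjecture of \cite{Hsets}.

Our second result says that, asymptotically, two members of the flag suffice for every type. Write $\rho(\Gamma):=\alpha(\Gamma)/|V(\Gamma)|$, and for $t\le u$ in $T$ put
\[
\kappa(t,u):=\frac{\min\{t,n-u\}}{t+n-u},\qquad \kappa(T):=\max_{t\le u}\kappa(t,u).
\]

\begin{theorem}\label{T:asymptotic}
Let $k=|T|$ and $s=\min_{t\in T}\min\{t,n-t\}$. Then
\[
\kappa(T)\le\rho(\Gamma(n,T))\le\kappa(T)+20(k+1)s^{-1/5}.
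\]
\end{theorem}

We call $T$ \emph{generic} if $t+u\neq n$ for all $t,u\in T$. Otherwise the independence ratio is $1/2$, see \cite{Metsch}. For generic $T$, let $b$ be the element of $T$ closest to $n/2$. After complementation we may, and always do, assume $b>n/2$, and we put $c=n-b$. A \emph{star} consists of all flags for which $X_b$ misses a given point. It is independent and has density $\kappa(b,b)=c/n$. By Theorem \ref{T:asymptotic}, stars are not largest if some $\kappa(t,u)$ exceeds $c/n$. For well separated types this is essentially the only obstruction.

\begin{theorem}\label{T:stars}
For every $\delta>0$ the following holds for all sufficiently large $n$. Suppose that the $2|T|+2$ numbers $0$, $n$, $t$, $n-t$ $(t\in T)$ have mutual distance at least $\delta n$, and that $\kappa(t,u)\le c/n-\delta$ for all $t<u$ in $T$. Then the largest independent sets of $\Gamma(n,T)$ are exactly the stars.
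\end{theorem}

For $|T|\ge3$ we do not obtain exact values outside this range.

The proofs are organized around one observation, Lemma \ref{L:two}. In a shifted independent set, we fix the roles of two points in the order that shifting would reverse. What is left is an independent set of flags on $n-2$ points. A lemma of Zhang \cite{Zhang} converts the independence ratio of the smaller graph into a sharp lower bound on the neighbourhood of this set, and this makes an induction possible. Shifting of flags is due to Heering \cite{Hsets}. He also compared the flags having $1\in X_a$ with those having $1\notin X_b$, as we do, by direct counting for $(a,c)=(1,3)$. Theorem \ref{T:main} is proved in Section \ref{S:two}, and the other two theorems in Section \ref{S:general}.

\section{Preliminaries}

For a set $I$ of vertices of a graph, $N(I)$ is the set of vertices with a neighbour in $I$, and $N[I]=I\cup N(I)$. We put $\lambda(\Gamma):=\rho(\Gamma)/(1-\rho(\Gamma))$. A regular graph of positive degree has $\rho(\Gamma)\le1/2$.

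\subsection{Flags as words}\label{S:words}

The elements of $T$ cut the real interval $(0,n]$ into intervals $x=(x^-,x^+]$. We call these \emph{colours} and order them from left to right. Put $X_0=\emptyset$ and $X_n=[n]$. We identify a flag with the word $w=w_1\cdots w_n$ in which $w_p=x$ if $p\in X_{x^+}\setminus X_{x^-}$.

The \emph{colour graph} $H$ joins $x$ and $y$ if
\begin{equation}\label{eq:H}
x^-+y^-<n<x^++y^+ ,
\end{equation}
where loops are allowed. Opposition means that $X_t\cap X'_u=\emptyset$ for $t+u\le n$ and $X_t\cup X'_u=[n]$ for $t+u\ge n$. Hence $w$ and $w'$ are opposite if and only if $w_p$ and $w'_p$ are adjacent in $H$ for every $p$. Condition \eqref{eq:H} says that $x$ meets the \emph{mirror image} $(n-y^+,n-y^-]$ of $y$. The length of this intersection is the \emph{multiplicity} of $(x,y)$.

A permutation $\pi$ of $[n]$ defines the flag $f(\pi)$ with $X_t=\{p:\pi(p)\le t\}$. We put $\bar\pi(p)=n+1-\pi(p)$. Then $f(\pi)$ and $f(\bar\pi)$ are opposite. By choosing $\pi$ with $f(\pi)=w$ suitably, we can prescribe the letters of a neighbour $w'$ of $w$ at any set of positions, provided that no ordered pair $(w_p,w'_p)$ is requested more often than its multiplicity. We use this freely.

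\subsection{Shifting}

Let $i<j$, and let $\sigma$ be the automorphism that interchanges the positions $i$ and $j$. The \emph{shift} $S_{ij}(F)$ of a set $F$ of flags replaces each $w\in F$ with $w_i>w_j$ and $\sigma w\notin F$ by $\sigma w$. For $F^*=S_{ij}(F)$ we have $|F^*|=|F|$ and
\begin{equation}\label{eq:shift}
F^*\cap\sigma F^*=F\cap\sigma F,\qquad F^*\cup\sigma F^*=F\cup\sigma F .
\end{equation}
We call $F$ \emph{shifted} if it is fixed by all $S_{ij}$. Each replacement reduces the number of inversions, so finitely many shifts make any set shifted.

\begin{lemma}[\cite{Hsets}]\label{L:shift}
If $F$ is independent, then so is $S_{ij}(F)$.
\end{lemma}

\begin{proof}
Suppose that $v,w\in S_{ij}(F)$ are adjacent, with $w\notin F$. Then $w_i<w_j$ and $\sigma w\in F$. By \eqref{eq:H} we have $v_i\ge v_j$, and as $v\in S_{ij}(F)$ this gives $\sigma v\in F$. But $\sigma v$ and $\sigma w$ are adjacent.
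\end{proof}

The next lemma allows us to undo shifts.

\begin{lemma}\label{L:undo}
Let $T$ be generic, let $1\le h\le n/2$ be an integer, and let $\Pi$ be the set of permutations with $\pi(i)\le h$ and $\pi(j)>n-h$. Put $P=f(\Pi)$. If $F$ is independent and $P\subseteq F\cup\sigma F$, then $P\subseteq F$ or $P\subseteq\sigma F$.
\end{lemma}

\begin{proof}
For $\pi\in\Pi$ the flags $f(\pi)\in P$ and $f(\bar\pi)\in\sigma P$ are adjacent and lie in $F\cup\sigma F$. So one of them lies in $F\setminus\sigma F$ and the other in $\sigma F\setminus F$. Interchanging the values $v$ and $v+1$ of $\pi$ changes $f(\pi)$ only if $v\in T$, and changes $f(\bar\pi)$ only if $n-v\in T$. As $T$ is generic, such a step within $\Pi$ fixes one of the two flags, so it does not affect whether $f(\pi)\in F$. These steps connect $\Pi$: one can lower $\pi(i)$ to $1$, raise $\pi(j)$ to $n$, and then rearrange the other values arbitrarily.
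\end{proof}

\begin{cor}\label{C:star}
Let $T$ be generic and $F$ independent. If $S_{ij}(F)$ is a star, then $F$ is a star.
\end{cor}

\begin{proof}
If the point defining the star is not $i$ or $j$, then $F=S_{ij}(F)$ by \eqref{eq:shift}. Otherwise take $h=c$ in Lemma \ref{L:undo}. Since $T$ has no element in $[c,b)$, the set $P$ consists of all flags with $i\in X_b$ and $j\notin X_b$. By \eqref{eq:shift} we have $P\subseteq F\cup\sigma F$, and all flags with $i,j\notin X_b$ lie in $F\cap\sigma F$. So $F$ or $\sigma F$ contains the star defined by $j$, and equals it by cardinality.
\end{proof}

\subsection{Deleting two positions}

\begin{lemma}[\cite{Zhang}]\label{L:Zhang}
An independent set $I$ of a vertex-transitive graph $\Gamma$ satisfies $|I|\le\rho(\Gamma)|N[I]|$. If equality holds and $S$ is a largest independent set, then $I\cup(S\setminus N[I])$ is a largest independent set as well.
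\end{lemma}

\begin{proof}
The set $I\cup(S\setminus N[I])$ is independent, so $|I|\le|S\cap N[I]|$ for every largest $S$. Over the images of $S$ under all automorphisms, the right hand side has average $\rho(\Gamma)|N[I]|$. Both claims follow.
\end{proof}

\begin{notation}
For a set $F$ of flags, $\theta_p(x)$ is the density of $F$ among the flags with $w_p=x$. For adjacent colours $x<y$, let $\Gamma_{xy}$ be the graph on the words obtained from flags by deleting one letter $x$ and one letter $y$. Two such words are adjacent if they are adjacent in $H$ at every position. Whenever we use $\Gamma_{xy}$, it is a Kneser graph on flags of an $(n-2)$-set.
\end{notation}

\begin{lemma}\label{L:two}
Let $F$ be a shifted independent set, let $x<y$ be adjacent colours, and let $\Gamma'=\Gamma_{xy}$ be a Kneser graph on flags. For $i<j$, let $I_{ij}$ be the set of vertices of $\Gamma'$ that give a member of $F$ when $y$ is inserted at position $i$ and $x$ at position $j$. Define $J_{ij}$ in the same way with $x$ at $i$ and $y$ at $j$.
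\begin{itemize}
\item[a)] The set $I_{ij}$ is independent, $N(I_{ij})\cap J_{ij}=\emptyset$, and
\[
|V(\Gamma')\setminus J_{ij}|\ge|N(I_{ij})|\ge|I_{ij}|/\lambda(\Gamma').
\]
\item[b)] We have $\theta_1(x)\le1-\theta_1(y)/\lambda(\Gamma')$. Equality forces equality throughout a) for $i=1$ and all $j$.
\item[c)] We have $\theta_n(y)\le1-\theta_n(x)/\lambda(\Gamma')$ and $\theta_n(x)\le\rho(\Gamma')$.
\end{itemize}
\end{lemma}

\begin{proof}
An edge between $I_{ij}$ and $J_{ij}$ would extend to an edge in $F$. Since $F$ is shifted, $I_{ij}\subseteq J_{ij}$. So $I_{ij}$ is independent, and a) follows from Lemma \ref{L:Zhang}.

Take $i=1$, and choose $j$ and a vertex of $\Gamma'$ uniformly at random. The two insertions give a uniformly random flag with first letter $y$ and $x$, respectively. Averaging a) therefore gives b). Taking $j=n$ and averaging over $i$ gives c).
\end{proof}

\section{Largest independent sets of $\Gamma(n,\{a,n-c\})$}\label{S:two}

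For $T=\{a,n-c\}$ we write flags as $(A,B)$. We denote the colours of the points of $A$, $B\setminus A$ and $[n]\setminus B$ by $1$, $2$ and $3$. The colour graph has the edges $13$, $23$ and the loop $22$, with respective multiplicities
\[
a,\qquad d:=c-a,\qquad m:=n-2c .
\]
More generally, for $0\le a\le c\le n/2$ and $c\geq1$, let $G(n,a,c)$ be the graph on the words in $\{1,2,3\}^n$ with $a$ ones and $c$ threes, with adjacency given at every position by these three edges. Put
\[
S_p=\{w:w_p=3\},\qquad K_p=\{w:w_p=1\}.
\]
We first describe the extremal sets. Their construction goes back to \cite{Metsch}.

\begin{example}\label{E:main}
Let $1\le a<c<n/2$.
\begin{itemize}
\item[a)] The \emph{star} $S_p$ consists of all flags with $p\notin B$. It has $\binom{n-1}{c-1}\binom{n-c}{a}$ elements.
\item[b)] Let $F'$ be a largest independent set of flags of type $\{a,n-1-c\}$ of $[n]\setminus\{p\}$. The corresponding \emph{cone} consists of all flags $(A,B)$ with $p\in A$, and all flags $(A,B'\cup\{p\})$ with $(A,B')\in F'$. It has $|F'|+\binom{a+c-1}{a-1}\binom{n-1}{a+c-1}$ elements.
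\end{itemize}
\end{example}

We have $N(K_p)=S_p$, and the words with $w_p=2$ induce a copy of $G(n-1,a,c)$. Hence cones are independent. It also follows that a largest independent set is a cone if it contains some $K_p$ or is disjoint from some $S_p$.

\begin{lemma}\label{L:cone}
If $F$ is a largest independent set and $S_{ij}(F)$ is a cone, then $F$ is a cone.
\end{lemma}

\begin{proof}
Let $K_p\subseteq S_{ij}(F)$. If $p\notin\{i,j\}$, then $K_p\subseteq F$ by \eqref{eq:shift}. Otherwise \eqref{eq:shift} shows that $F\cup\sigma F$ contains the set $P$ of all words with $(w_i,w_j)=(1,3)$, and no word with $(w_i,w_j)=(3,3)$. By Lemma \ref{L:undo} with $h=1$ we may assume $P\subseteq F$, after replacing $F$ by $\sigma F$ if necessary. Every word with $w_i=3$ and $w_j\ne3$ has a neighbour in $P$. Hence $F\cap S_i=\emptyset$.
\end{proof}

We write $n_0(a,c)$ when the parameters matter, and put $n_0(0,c)=\infty$. For $1\le a<c$ we have
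\begin{equation}\label{eq:n0}
n_0-2c=d\Bigl(1+\frac{d-1}{a}\Bigr)\geq 1,\qquad a(n_0-1)=c(a+c-1),\qquad \frac{c-1}{n_0-2}=\frac{a}{a+c}.
\end{equation}
The first identity gives
\begin{equation}\label{eq:mono}
n_0(a-e,c-e)\ge n_0(a,c)-2e\qquad(0\le e\le a).
\end{equation}
Define $\varphi(n)=\varphi(n,a,c)$ by $\varphi(n)=c/n$ for $2c\le n\le n_0$, and by
\begin{equation}\label{eq:phi}
n\varphi(n)=a+(n-a-c)\varphi(n-1)
\end{equation}
for $n>n_0$. This is the recursion for the density of a cone. By \eqref{eq:n0} it also holds for $n=n_0$. Summing the numbers in Example \ref{E:main} shows that the formula in Theorem \ref{T:main} is equivalent to $\rho(G(n,a,c))=\varphi(n)$.

\begin{lemma}\label{L:phi}
If $n>n_0$, then $\varphi(n)<c/n_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:n0} we have $an_0<c(a+c)\le c(n-1)$. If $n-1\le n_0$, then
\[
n\varphi(n)=c+\frac{a(n-n_0)}{n-1}<c+\frac{c(n-n_0)}{n_0}=\frac{cn}{n_0}.
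\]
For larger $n$ use induction, since $\varphi(n)$ is a convex combination of $\varphi(n-1)$ and $a/(a+c)<c/n_0$.
\end{proof}

We prove Theorem \ref{T:main} by induction on $n$, for all $a$ and $c$ simultaneously. There are two boundary cases.
\begin{itemize}
\item The graph $G(2c,a,c)$ is a disjoint union of balanced complete bipartite graphs, one for each pair of complementary $c$-sets. Its independence ratio is $1/2$.
\item The graph $G(n,0,c)$ is an ordinary Kneser graph. For $n>2c$ its largest independent sets are the stars \cite{EKR,HM}.
\end{itemize}
For the rest of the proof let $1\le a<c<n/2$, assume the theorem for all smaller $n$, and let $F$ be a \emph{shifted} largest independent set of $G(n,a,c)$. We write $V_x$ for the set of words with first letter $x$, and $V_{xy}$ for the set of those that also have last letter $y$. Put
\[
G':=\Gamma_{13}=G(n-2,a-1,c-1).
\]

\subsection{The case $n>n_0$}

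\begin{prop}\label{P:large}
If $n>n_0$, then $F$ is a cone.
\end{prop}

\begin{proof}
We claim that $\rho(G')<(c-1)/(n_0-2)$. If $n-2\le n_0(a-1,c-1)$, then $\rho(G')=(c-1)/(n-2)$ and the claim holds. Otherwise it follows from Lemma \ref{L:phi} and \eqref{eq:mono}. By \eqref{eq:n0} the claim says that $\lambda(G')<a/c$.

As $|V_1|/|V_3|=a/c$, Lemma \ref{L:two} b) gives
\[
|V_1\setminus F|\ge\frac{a}{c\,\lambda(G')}\,|F\cap V_3|.
\]
If $F\cap V_3\neq\emptyset$, then the independent set $(F\setminus V_3)\cup V_1$ is larger than $F$. Hence $F$ is disjoint from $V_3=S_1$.
\end{proof}

\subsection{The case $n\le n_0$}

We first bound $F\cap V_3$ by a first return decomposition, in the spirit of Frankl's random walk method \cite{Frankl}.

\begin{lemma}\label{L:return}
If $n\le n_0$, then $|F\cap V_3|\le|V_{33}|$, that is, $\theta_1(3)\le(c-1)/(n-1)$.
\end{lemma}

\begin{proof}
For a word $w$, let $\hat w$ be obtained by keeping the first $m$ twos and changing all later twos into ones. If $w\in V_3$, then $\hat w$ has $c$ ones and $c$ threes. Let $u$ be the shortest non-empty prefix of $w$ such that $\hat u$ has equally many ones and threes. This prefix can be recognized without reading further. So $V_3$ is partitioned into classes, each consisting of all vertices that begin with one such $u$.

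Fix $u$. Every proper non-empty prefix of $\hat u$ has more threes than ones. We can therefore match each three of $\hat u$ with a later one of $\hat u$, bijectively. Let $u^*$ arise from $u$ by interchanging the two letters in each matched pair of positions. Then $u^*$ is adjacent to $u$ at every position. Each interchange moves a three to the right, so $u\omega\in F$ implies $u^*\omega\in F$. It follows that $u\notin F$ if $u$ has length $n$, and that otherwise
\[
F_u:=\{\omega:u\omega\in F\}
\]
is an independent set of the graph $G(n',a',c')$ formed by the possible continuations of $u$.

In the second case, let $\hat u$ have $e\geq 1$ threes and $z\le m$ twos. Then $c'=c-e$ and $n'=n-2e-z=2c'+m-z$. If $z=m$, then $n'=2c'$. If $z<m$, then $\hat u=u$ and $a'=a-e$, and \eqref{eq:mono} gives $2c'<n'\le n_0(a',c')$. Either way $\rho(G(n',a',c'))=c'/n'$. Hence $|F_u|$ is at most the number of continuations of $u$ that end in $3$. Summing over $u$ gives the claim.
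\end{proof}

\begin{prop}\label{P:small}
If $n\le n_0$, then $F$ has density $c/n$, and equality holds in Lemma \ref{L:two} b) for $(x,y)=(1,3)$. If $n<n_0$, then also $|F\cap V_3|=|V_{33}|$.
\end{prop}

\begin{proof}
By \eqref{eq:mono} we have $\rho(G')=(c-1)/(n-2)$. Hence
\[
\lambda(G')=\frac{c-1}{n-1-c}\ge\frac ac ,
\]
with equality only if $n=n_0$. Moreover $\theta_1(2)\le\rho(G(n-1,a,c))=c/(n-1)$. By Lemma \ref{L:two} b) and Lemma \ref{L:return}, the density $\theta$ of $F$ satisfies
\begin{align*}
n\theta&=a\,\theta_1(1)+(n-a-c)\,\theta_1(2)+c\,\theta_1(3)\\
&\le a+\frac{(n-a-c)c}{n-1}+\Bigl(c-\frac{a}{\lambda(G')}\Bigr)\theta_1(3)\\
&\le a+\frac{(n-a-c)c}{n-1}+\frac{c(c-1)-a(n-1-c)}{n-1}=c .
\end{align*}
Stars show that $\theta\ge c/n$, so equality holds in both steps.
\end{proof}

\begin{lemma}\label{L:corner}
If $n\le n_0$, then $V_{13}\subseteq F$ and $F\cap V_3\subseteq V_{33}$.
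\end{lemma}

\begin{proof}
Put $I=I_{1n}=\{\omega:3\omega1\in F\}$ and $J=J_{1n}=\{\omega:1\omega3\in F\}$. By Proposition \ref{P:small},
\begin{equation}\label{eq:tight}
|V(G')\setminus J|=|N(I)|=|I|/\lambda(G').
\end{equation}

We claim that $\tau I\subseteq J$ for every transposition $\tau$ of two inner positions $p<q$. Let $\omega\in I$. If $\omega_p\ge\omega_q$, then $\tau\omega\in I\subseteq J$. Otherwise we apply one of the following sequences of shifts to the positions $1,p,q,n$:
\begin{gather*}
3131\to1331\to1313,\qquad 3121\to1321\to1231\to1213,\\
3231\to2331\to1332\to1323 .
\end{gather*}
This proves the claim. In particular, no edge of $G'$ joins $I$ and $\tau I$.

Suppose that $I\neq\emptyset$, and choose a star $S_q$ of $G'$ that does not contain $I$. By \eqref{eq:tight} and Lemma \ref{L:Zhang}, the set $M=I\cup(S_q\setminus N[I])$ is a largest independent set of $G'$. It satisfies $M\ne S_q$ and $M\setminus S_q\subseteq I$. By induction there are two possibilities.
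\begin{itemize}
\item[a)] $M=S_p$ with $p\neq q$. Choose adjacent words $\omega,\omega'$ with the letter pairs $(3,2)$ at $p$ and $(2,3)$ at $q$. Then $\omega\in I$ and $\omega'\in\tau I$ for $\tau=(p\,q)$.
\item[b)] $a\ge2$ and $K_p\subseteq M$. Take an inner position $p'\notin\{p,q\}$. Choose adjacent words $\omega,\omega'$ with the letter pairs $(1,3)$ at $p$, $(3,1)$ at $p'$ and, if $q\ne p$, $(2,2)$ at $q$. Then $\omega\in I$ and $\omega'\in\tau I$ for $\tau=(p\,p')$.
\end{itemize}
Both are impossible. So $I=\emptyset$, and \eqref{eq:tight} gives $V_{13}\subseteq F$. Every word of $V_{31}\cup V_{32}$ has a neighbour in $V_{13}$, which gives the second statement.
\end{proof}

\begin{prop}\label{P:equality}
If $n<n_0$, then $F$ is a star. If $n=n_0$, then $F$ is a star or a cone.
\end{prop}

\begin{proof}
Put $U=F\cap V_3\subseteq V_{33}$. If $U=\emptyset$, then $F$ is a cone. If $U=V_{33}$, then $S_n\subseteq F$, because $F$ is shifted and $c\ge2$; hence $F=S_n$. For $n<n_0$ we have $U=V_{33}$ by Proposition \ref{P:small}.

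Let $n=n_0$, so that $c(c-1)=a(n-1-c)$. Then $|V_{33}|=|V_{11}|+|V_{12}|$, and the equality in Lemma \ref{L:two} b) reads $|V_1\setminus F|=|U|$. For $x\in\{1,2\}$ with $V_{1x}\neq\emptyset$, the edges between $V_{33}$ and $V_{1x}$ form a biregular graph with positive degrees. Hence
\[
|N(U)\cap V_{1x}|\ge|U|\,|V_{1x}|/|V_{33}|,
\]
with equality only if all edges of this graph that meet $N(U)$ also meet $U$. The right hand sides add up to $|U|$, and $N(U)\cap V_1\subseteq V_1\setminus F$. So equality holds. Consequently, if two words of $V_{33}$ have a common neighbour in $V_1$, then both or neither lie in $U$.

Two words of $V_{33}$ that differ by interchanging a one and a two have such a neighbour, with threes at both positions. The same holds for interchanging a two and a three, with twos at both positions. These interchanges connect $V_{33}$, so $U=\emptyset$ or $U=V_{33}$.
\end{proof}

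An arbitrary largest independent set can be turned into a shifted one by Lemma \ref{L:shift}. By Corollary \ref{C:star} and Lemma \ref{L:cone}, the conclusions of Propositions \ref{P:large} and \ref{P:equality} hold for the original set as well. Together with Proposition \ref{P:small} this gives $\rho(G(n,a,c))=\varphi(n)$. All stars have this density if $n\le n_0$, and all cones have it if $n\ge n_0$. Theorem \ref{T:main} follows.

\begin{remark}
Unwinding the cones, every largest independent set arises from a star by repeating the construction in Example \ref{E:main} b), with one exception. If $c=a+1$, then $n_0=2c+1$, and the repetition may start from any largest independent set of $G(2c,a,c)$. This is a choice of one set from each complementary pair of $c$-sets. For $c=3$, Burnside's lemma gives $13$ such choices up to permutations. Adding the star gives $14$ classes for $\Gamma(7,\{2,4\})$, the number found by computer in \cite{Metsch}.
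\end{remark}

\section{Independent sets for flags of arbitrary type}\label{S:general}

We again begin with a construction. It gives the lower bound in Theorem \ref{T:asymptotic}.

\begin{example}
Let $t\le u$ be in $T$. Of the disjoint sets $X_t$ and $[n]\setminus X_u$, call the smaller one $D$ and the other one $E$, with $D=X_t$ in case of a tie. Opposite flags satisfy $D\subseteq E'$ and $D'\subseteq E$. Hence the flags with $\min D<\min E$ form an independent set. Its density is $\kappa(t,u)$.
\end{example}

\subsection{Bound for the independence ratio}

In this subsection put $r=\kappa(T)/(1-\kappa(T))\le1$. For $t\le u$ in $T$, the smaller of $t$ and $n-u$ is at most $r$ times the larger. Give each colour the probability $\mu(x)=(x^+-x^-)/n$. We call a graph with a probability measure $\mu$ on its vertices \emph{$r$-expanding} if $\mu(U)\le r\mu(N(U))$ for every independent set $U$. Independent sets contain no vertex with a loop.

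\begin{lemma}\label{L:H}
If $T$ is generic, then $H$ is $r$-expanding.
\end{lemma}

\begin{proof}
Let $U$ be independent. The colour $z$ containing $n/2$ has a loop, so $U$ splits into the sets $U_-$ and $U_+$ of its colours to the left and to the right of $z$. By \eqref{eq:H}, only $z$ could lie in both $N(U_-)$ and $N(U_+)$. But $z\in N(U_-)$ implies $z^-+z^+>n$, and $z\in N(U_+)$ implies $z^-+z^+<n$. So the two neighbourhoods are disjoint, and by symmetry it suffices to treat $U_-$.

Let $M$ be the union of the mirror images of the colours in $N(U_-)$. It contains every colour of $U_-$. Let $(g,h]$ be a maximal interval of $M$, and let $x\in U_-$ lie in it. Let $y$ be the colour whose mirror image contains $x^+$. Then $y\in N(U_-)$, so $n-y^-\le h$. Moreover $y^-$ is the largest element of $T$ below $n-x^+$, and thus $x^+\le y^-$. This gives $x^+\le r(n-y^-)\le rh$. The colours of $U_-$ in $(g,h]$ therefore have total length at most $\max\{0,rh-g\}\le r(h-g)$. Summing over the maximal intervals proves the claim.
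\end{proof}

In the direct product of graphs, vertices are adjacent if they are adjacent in every coordinate. The next lemma is a weighted form of a theorem of T\'oth \cite{Toth}, whose proof uses an idea of Zhu \cite{Zhu}. We include the argument because our graphs have loops.

\begin{lemma}\label{L:Toth}
If $P$ and $Q$ are $r$-expanding, then so is $P\times Q$ with the product measure.
\end{lemma}

\begin{proof}
Put $\eta=1/r-1\ge0$. Let $X$ be a set of vertices of $P$ or of $Q$, and let $I=X\setminus N(X)$. Then $I$ is independent, and $N(X)$ contains the disjoint sets $N(I)$ and $X\setminus I$. Hence
\begin{equation}\label{eq:gain}
\mu(N(X))\ge\mu(X)+\eta\,\mu(X\setminus N(X)).
\end{equation}
Let $U\subseteq P\times Q$ be independent. Let $U'$ be the set of all $(x',y)$ such that $(x,y)\in U$ for some neighbour $x$ of $x'$. Applying \eqref{eq:gain} for each fixed $y$ gives $\mu(U')\ge\mu(U)+\eta\,\mu(U\setminus U')$. The set $N(U)$ arises from $U'$ by passing to neighbours in the second coordinate, and it is disjoint from $U$. Applying \eqref{eq:gain} for each fixed $x$ gives
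\[
\mu(N(U))\ge\mu(U')+\eta\,\mu(U\cap U')\ge(1+\eta)\mu(U).\qedhere
\]
\end{proof}

For a permutation $\pi$ put $\pi[l,v]=|\{p\le l:\pi(p)\le v\}|$. We use the standard description of the Bruhat order \cite[Theorem 2.1.5]{BjBr}: if $\pi'[l,v]\ge\pi[l,v]$ for all $l$ and $v$, then $\pi'$ arises from $\pi$ by repeatedly interchanging an entry with a smaller, later entry.

\begin{lemma}\label{L:prefix}
Let $(X_t)$ and $(X'_t)$ be members, possibly equal, of a shifted independent set $F$. Then there are $t,u\in T$ and $l\in[n]$ with
\[
|X_t\cap[l]|+|X'_u\cap[l]|>l+\max\{0,t+u-n\}.
\]
\end{lemma}

\begin{proof}
Suppose that the inequality always fails. It trivially fails if $t$ or $u$ is $0$ or $n$. Write the two flags as $f(\pi)$ and $f(\pi')$, where each permutation is decreasing on the positions of each colour. If $x^-\le v\le x^+$, then
\[
\pi[l,v]=\max\bigl\{|X_{x^-}\cap[l]|,\ |X_{x^+}\cap[l]|-(x^+-v)\bigr\}.
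\]
So for given $l$ and $v$ there are $t,u\in T\cup\{0,n\}$ with
\begin{align*}
\pi[l,v]&=|X_t\cap[l]|-\max\{0,t-v\},\\
\pi'[l,n-v]&=|X'_u\cap[l]|-\max\{0,u-n+v\}.
\end{align*}
The two maxima add up to at least $\max\{0,t+u-n\}$. Hence
\[
\pi[l,v]\le l-\pi'[l,n-v]=\overline{\pi'}[l,v].
\]
As $F$ is shifted, the description of the Bruhat order gives $f(\overline{\pi'})\in F$. But this flag is opposite to $f(\pi')$.
\end{proof}

We now show that for most flags only the positions near the two ends matter. Related reductions for shifted set systems appear in \cite{FK}. We use the following result of Diaconis and Freedman \cite{DF}: if $j$ balls are drawn from an urn with $n$ balls of $k+1$ colours, then the probabilities of an event for drawing with and without replacement differ by at most $2(k+1)j/n$.

\begin{proof}[Proof of Theorem \ref{T:asymptotic}]
Put $\varepsilon=s^{-1/5}$. As $\rho(\Gamma(n,T))\le1/2$, we may assume $\varepsilon<1/2$ and $r\le1-\varepsilon$. Then $T$ is generic. Call a flag \emph{regular} if
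\[
\bigl||X_t\cap[l]|-tl/n\bigr|\le\tfrac12\varepsilon^2\min\{t,n-t\}\qquad\text{for all }t\in T,\ l\in[n].
\]
The same bound on the deviation then holds for the complement of $X_t$, and for final segments of $[n]$.

For a random flag, let $Y$ be the smaller of $X_t$ and its complement, and put $y=|Y|\ge s$ and $Z_l=|Y\cap[l]|-yl/n$. Then $Z_l/(n-l)$ is a martingale, and $Z_{\lfloor n/2\rfloor}$ has variance at most $y/2$. By Kolmogorov's inequality, $\max_{l\le n/2}|Z_l|$ exceeds $\gamma$ with probability at most $2y/\gamma^2$. By symmetry the same holds for $l\ge n/2$. Taking $\gamma=\varepsilon^2y/2$ shows that the irregular flags have density at most $16k/(\varepsilon^4s)=16k\varepsilon$.

Let $F$ be a shifted largest independent set, and apply Lemma \ref{L:prefix} to two regular members, possibly equal. By symmetry we may assume $t\le u$. Let $D$ be the smaller and $E$ the larger of the sets $X_t$ and $[n]\setminus X'_u$, so $|D|\le(1-\varepsilon)|E|$. Put $L=[l]$ if $t+u<n$, and $L=[n]\setminus[l]$ otherwise. In both cases the lemma says that $|D\cap L|>|E\cap L|$. By regularity,
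\[
0<|D\cap L|-|E\cap L|\le\varepsilon|E|\Bigl(\varepsilon-\frac{|L|}{n}\Bigr).
\]
Hence $|L|<\varepsilon n$. Choose $p\in(D\setminus E)\cap L$. Then $p\in X_t\cap X'_u$ if $t+u<n$, and $p\notin X_t\cup X'_u$ otherwise. So the colours of the two flags at $p$ are not adjacent.

Let $\Omega$ consist of the first and the last $\lfloor\varepsilon n\rfloor$ positions. We have shown that the restrictions to $\Omega$ of the regular members of $F$ form an independent set $U$ of the direct power $H^\Omega$. By Lemmas \ref{L:H} and \ref{L:Toth} we have $\mu(U)\le r(1-\mu(U))$, that is, $\mu(U)\le\kappa(T)$. By \cite{DF}, the flags whose restriction lies in $U$ have density at most $\kappa(T)+4(k+1)\varepsilon$. Adding the irregular flags gives the upper bound.
\end{proof}

\subsection{The exact bound for well separated types}

The error term can be removed because deleting two positions makes stars less dense, while it cannot lower the independence ratio of a counterexample if the two colours are chosen well.

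\begin{prop}\label{P:descent}
Suppose that the $2|T|+2$ numbers $0$, $n$, $t$, $n-t$ $(t\in T)$ have mutual distance at least $3$, and that $\kappa(T)=c/n$. If $\Gamma=\Gamma(n,T)$ has a largest independent set that is not a star, then there are adjacent colours $x\subseteq(0,b]$ and $y\subseteq(b,n]$ with $\rho(\Gamma_{xy})\ge\rho(\Gamma)$.
\end{prop}

Deleting such letters $x$ and $y$ lowers each element of $T$ by at most $2$, and lowers both $b$ and $c$ by exactly $1$. It changes each $t+u-n$ by at most $2$, so it preserves the colour graph. Thus $\Gamma_{xy}=\Gamma(n-2,T')$ for the resulting type $T'$.

\begin{proof}
By Lemma \ref{L:shift} and Corollary \ref{C:star}, there is a shifted largest independent set $F$ that is not a star. Let $\beta$ and $\gamma$ be its densities among the flags with $n\in X_b$ and $n\notin X_b$, respectively. Then $\beta>0$.

Choose $\xi\in(0,1)$ uniformly at random. Let $x$ be the colour containing $\xi b$, and $y$ the colour containing $n-\xi c$. Then $\theta_n(x)$ has mean $\beta$ and $\theta_n(y)$ has mean $\gamma$. We check that $x$ and $y$ are adjacent. We have $x^++y^+\ge n+\xi(b-c)>n$. If $x^-+y^-\ge n$, then $x^-<y^-$ are elements of $T$ with
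\[
1\ge\frac{n-y^-}{x^-}>\frac{\xi c}{\xi b},
\]
which gives $\kappa(x^-,y^-)>c/n$. This is excluded, so \eqref{eq:H} holds.

Let $\rho'$ be the largest value of $\rho(\Gamma_{xy})$ that occurs, and put $\lambda'=\rho'/(1-\rho')$. Averaging Lemma \ref{L:two} c) gives $\gamma\le1-\beta/\lambda'$ and $\beta\le\rho'$. Hence
\[
c\le n\rho(\Gamma)=b\beta+c\gamma\le c+(b-c/\lambda')\beta .
\]
As $\beta>0$, the coefficient $b-c/\lambda'$ is not negative. So the right hand side is at most $c+(b-c/\lambda')\rho'=n\rho'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:stars}]
The hypotheses give $|T|\le1/\delta$ and $n-2c\ge\delta n$. Put $j=\lfloor\eta n\rfloor$, where $\eta>0$ is small and depends only on $\delta$. Up to $j$ deletions as above change each of the numbers $n$, $t$, $n-t$ by at most $2\eta n$, and each $\kappa(t,u)$ by $O(\eta/\delta)$. We choose $\eta$ so that the mutual distances remain at least $\delta n/2$ and, for large $n$, the hypotheses of Proposition \ref{P:descent} on the type remain valid.

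Suppose that $\Gamma(n,T)$ has a largest independent set that is not a star. Proposition \ref{P:descent} gives a graph on $n-2$ points with independence ratio at least $c/n$. Its stars have density $(c-1)/(n-2)<c/n$, so they are not largest, and the proposition applies again. After $j$ steps we have a graph on $n-2j$ points with independence ratio at least $c/n$. Theorem \ref{T:asymptotic} now gives
\[
\frac cn\le\frac{c-j}{n-2j}+O_\delta(n^{-1/5}).
\]
However,
\[
\frac cn-\frac{c-j}{n-2j}=\frac{j(n-2c)}{n(n-2j)}\ge\frac{\delta j}{n},
\]
which tends to $\delta\eta>0$. This is a contradiction for large $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BjBr} A.~Bj\"orner and F.~Brenti. \emph{Combinatorics of Coxeter Groups}. Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BB} A.~Blokhuis and A.~E.~Brouwer. Cocliques in the Kneser graph on line-plane flags in $\mathrm{PG}(4,q)$. \emph{Combinatorica} 37 (2017), 795--804.

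\bibitem{DMM} J.~De~Beule, S.~Mattheus and K.~Metsch. An algebraic approach to Erd\H{o}s-Ko-Rado sets of flags in spherical buildings. \emph{J. Combin. Theory Ser. A} 192 (2022), 105657.

\bibitem{DF} P.~Diaconis and D.~Freedman. Finite exchangeable sequences. \emph{Ann. Probab.} 8 (1980), 745--764.

\bibitem{EKR} P.~Erd\H{o}s, C.~Ko and R.~Rado. Intersection theorems for systems of finite sets. \emph{Quart. J. Math. Oxford Ser. (2)} 12 (1961), 313--320.

\bibitem{Frankl} P.~Frankl. The shifting technique in extremal set theory. In \emph{Surveys in Combinatorics 1987}, Cambridge University Press, 1987, 81--110.

\bibitem{FK} P.~Frankl and A.~Kupavskii. Simple juntas for shifted families. \emph{Discrete Analysis} (2020).

\bibitem{H4q} P.~Heering. On the largest independent sets in the Kneser graph on chambers of $\mathrm{PG}(4,q)$. arXiv:2405.20891.

\bibitem{Hsets} P.~Heering. On the Erd\H{o}s-Ko-Rado problem of flags with type $\{1,n-3\}$ of finite sets. arXiv:2506.20556.

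\bibitem{H2n} P.~Heering. Cocliques in the Kneser graph on $(n-1,n)$-flags of $\mathrm{PG}(2n,q)$. arXiv:2603.09769.

\bibitem{HLM} P.~Heering, J.~Lansdown and K.~Metsch. Maximum Erd\H{o}s-Ko-Rado sets of chambers and their antidesigns in vector-spaces of even dimension. arXiv:2406.00740.

\bibitem{HM} A.~J.~W.~Hilton and E.~C.~Milner. Some intersection theorems for systems of finite sets. \emph{Quart. J. Math. Oxford Ser. (2)} 18 (1967), 369--384.

\bibitem{Metsch} K.~Metsch. Erd\H{o}s-Ko-Rado sets of flags of finite sets. \emph{J. Combin. Theory Ser. A} (2022). arXiv:2105.06764.

\bibitem{Toth} \'A.~T\'oth. Answer to a question of Alon and Lubetzky about the ultimate categorical independence ratio. arXiv:1112.6172.

\bibitem{Zhang} H.~Zhang. Primitivity and independent sets in direct products of vertex-transitive graphs. arXiv:1007.0655.

\bibitem{Zhu} X.~Zhu. The fractional version of Hedetniemi's conjecture is true. \emph{European J. Combin.} 32 (2011), 1168--1175.

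\end{thebibliography}

\end{document}
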